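\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\hbeta}{\hat\beta}
\newcommand{\nb}{\textsc{nb}(\eps)}
\newcommand{\lsb}{\textsc{lsb}(\beta^*)}
\newcommand{\risk}{\|X(\hbeta-\beta^*)\|}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{argmin}

\title{A bias-variance decomposition for the Lasso:\\ adding the large signal bias and the noise barrier}
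\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellec bounded the prediction error of the Lasso from below by two separate quantities: the large signal bias, which is governed by the compatibility constant, and the noise barrier, which diverges for small tuning parameters. We show that the worst-case squared risk over a support is at least the sum of their squares. For every normalized design $X$ and every tuning parameter $\lambda$, it exceeds this sum by at most the factor $(1+4\sigma\|X\|_{op}/(\lambda\sqrt n))^2$. A version with upper sparse eigenvalues covers $p\gg n$, and an example shows that some such restriction is necessary.

The main tool is an analogue of the Khatri--\v Sid\'ak inequality for the squared distance from a Gaussian vector to a symmetric convex set. It implies that orthogonal designs maximize the noise barrier, and that the compatibility condition alone yields the rate $k\log(p/k)$. We then determine the phase transition in $\lambda$ with exact constants, both for deterministic designs and for correlated Gaussian designs with $n\gg k\log(p/k)$. In the Gaussian case, the known $5\log\log$ formula for the critical parameter is exact if and only if $n\gg k\log^3(p/k)$, and we give the formula that replaces it for smaller samples.
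\end{abstract}

\section{Introduction}

Let $y=X\beta^*+\eps$, with design $X\in\R^{n\times p}$ and noise $\eps\in\R^n$. For a norm $h$ on $\R^p$, consider
\begin{equation}\label{hbeta}
\hbeta\in\argmin_{\beta\in\R^p}\ \|y-X\beta\|^2+2h(\beta).
\end{equation}
The Lasso corresponds to $h=\sqrt n\lambda\|\cdot\|_1$ with $\lambda>0$. Given a set $T\subset\{1,\dots,p\}$ of size $k\ge1$, our main object is its worst-case risk
\[
\cR(T)=\sup_{\beta^*:\ \supp(\beta^*)\subset T}\E\risk^2 .
\]
As substitutes for the variance and the bias of \eqref{hbeta}, Bellec \cite{B18} proposed the noise barrier and the large signal bias,
\[
\nb=\sup_{\|Xu\|\le1}\big(\eps^\top Xu-h(u)\big),\qquad
\lsb=\sup_{X\beta\ne X\beta^*}\frac{h(\beta^*)-h(\beta)}{\|X(\beta^*-\beta)\|}.
\]
For the Lasso, write $N(\lambda)=\E[\nb^2]$. For $c_0\in[1,\infty]$, the compatibility constant and the associated effective sparsity are
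\begin{equation}\label{phi}
\phi(c_0,T)=\inf_{u:\ \|u_{T^c}\|_1/c_0<\|u_T\|_1}\frac{\sqrt k\,\|Xu\|/\sqrt n}{\|u_T\|_1-\|u_{T^c}\|_1/c_0},
\qquad \kappa=\frac{k}{\phi(1,T)^2}.
\end{equation}
The two main results of \cite{B18} are a lower bound $\lambda\sqrt\kappa$ on the worst-case error (Theorem 3.1 there) and a phase transition in $\lambda$ for Gaussian designs (Theorem 4.4 there). We sharpen both. In this introduction, the columns of $X$ have norm $\sqrt n$ and $\eps\sim N(0,\sigma^2I_n)$, except where random designs are discussed.

\subsubsection*{Sufficiency of the compatibility condition}
The lower bound of \cite{B18} involves $\phi(1,T)$, whereas the usual upper bounds involve the smaller constant $\phi(c_0,T)$ with $c_0>1$ \cite{DHL}. The fixed design bounds of van de Geer \cite{vdG} also use different constants on the two sides. The gap was closed in two special situations. One is a design whose restricted isometry constant tends to zero \cite{B17}. The other is a Gaussian design, with $\lambda$ at least three times the universal parameter $\sigma\sqrt{2\log p}$ and with compatibility on all sets of a larger size \cite{vdG}. We prove in Theorem \ref{thm:main} that for every design with $\phi(1,T)>0$ and every $\lambda>0$,
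\begin{equation}\label{intro-main}
\lambda^2\kappa+N(\lambda)\ \le\ \cR(T)\ \le\ \Big(1+\frac{4\sigma\|X\|_{op}}{\lambda\sqrt n}\Big)^2\big(\lambda^2\kappa+N(\lambda)\big).
\end{equation}
A variant replaces the operator norm by an upper sparse eigenvalue. No restricted eigenvalue condition is used. One might hope for \eqref{intro-main} with an absolute constant on the right, but Proposition \ref{prop:example} shows that this is false.

\subsubsection*{Tuning parameters below the universal level}
The rate $\sigma^2k\log(p/k)$ was obtained for the Lasso under restricted eigenvalue conditions in \cite{BLT} and \cite[Proposition 4.1]{B18}. The bounds that we know under the compatibility condition alone have $\log p$ in place of $\log(p/k)$. Corollary \ref{cor:upper} gives, for every design, every $\lambda$ and every $c_0$, with $Z\sim N(0,1)$,
\begin{equation}\label{intro-upper}
\cR(T)\le\frac{\lambda^2k}{\phi(c_0,T)^2}+k\sigma^2+(p-k)\,\E\big(\sigma|Z|-(1-1/c_0)\lambda\big)_+^2 .
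\end{equation}
This yields the rate $k\log(p/k)$. For an orthogonal design and $c_0=\infty$ it is an equality, namely the classical formula for the worst-case risk of soft thresholding.

\subsubsection*{The location of the phase transition}
Theorem 4.4 of \cite{B18} concerns designs with independent $N(0,\Sigma)$ rows and $n\gg k\log^3(p/k)$, at $\lambda^2=\sigma^2\{2\log(p/k)-5\log\log(p/k)+O(1)\}$. Its upper and lower bounds involve the two extreme eigenvalues of $\Sigma$. For deterministic designs, even the leading constant of the critical $\lambda$ is left open there. Exact risk formulas for Gaussian designs are available when $n$ and $p$ are proportional \cite{BM,CMW}. Outside that regime, Lecu\'e and Shang \cite{LS} recently determined the estimation error up to absolute constants, for diagonal $\Sigma$, arbitrary signals and a wide range of $\lambda$.

We obtain exact constants for the prediction error. For deterministic designs this is Theorem \ref{thm:fixed}. For Gaussian designs, Theorem \ref{thm:gauss} shows that as soon as $n\gg\kappa\log(p/\kappa)$ and $\lambda\gg\sigma$, the worst-case squared error is equivalent to
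\[
\lambda^2\kappa+\min_{0\le b\le\sigma}\big\{n(\sigma-b)^2+p\,\E(b|Z|-\lambda)_+^2\big\},
\]
where $\kappa$ is now computed from $\Sigma$.

\subsection*{Organization of the paper}
The discussion above raises three questions.
\begin{enumerate}
\item Do the large signal bias and the noise barrier add up to the risk?
\item How large can the noise barrier be under arbitrary correlations?
\item Where is the critical tuning parameter, for fixed designs and for small samples?
\end{enumerate}
Section \ref{sec:dist} gives an exact decomposition of the risk. Section \ref{sec:sidak} answers the second question, Section \ref{sec:main} the first, and Section \ref{sec:phase} the third. Section \ref{sec:group} treats the group Lasso. Two longer proofs are in the appendices.

\section*{Notation}
Let $A=X/\sqrt n$, with columns $a_1,\dots,a_p$. For an integer $d\ge1$, possibly larger than $p$, the upper sparse eigenvalue is $\Phi(d)=\max_{|J|\le d}\|A_J\|_{op}^2$. If $\|a_j\|\le1$ for all $j$, then taking for $u$ a coordinate vector in \eqref{phi} gives $\kappa\ge1$. The Euclidean projection onto a closed convex set $K$ is $P_K$. Asymptotic statements refer to a sequence of problems, and $a\sim b$ means $a/b\to1$.

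Let $Z$ be standard normal with density $\varphi$, and set
\[
q(x)=\P(|Z|>x),\qquad r_\sigma(\lambda)=\E(\sigma|Z|-\lambda)_+^2=\sigma^2r_1(\lambda/\sigma).
\]
The function $\lambda\mapsto r_\sigma(\lambda)^{1/2}$ is convex, as the $L^2$ norm of a nonnegative convex function. The identity $\varphi(x+t)=\varphi(x)e^{-xt-t^2/2}$ gives the standard estimates
\begin{equation}\label{facts}
r_1(x)\le\min\{e^{-x^2/2},2q(x)/x^2\},\qquad r_1(x+t)\le e^{-xt}r_1(x),\qquad xq(x)\le2\varphi(x)
\end{equation}
for $x>0$ and $t\ge0$, as well as $r_1(x)\sim2q(x)/x^2\sim4\varphi(x)/x^3$ as $x\to\infty$.

\section{The noise barrier and the large signal bias as distances}\label{sec:dist}

\subsection{An exact decomposition}
The design is deterministic until Section \ref{sec:random}. Define
\[
K=\{z\in\R^n: z^\top Xu\le h(u)\ \text{for all }u\},\qquad F=\{z\in K: z^\top X\beta^*=h(\beta^*)\}.
\]
The set $K$ is closed, convex and symmetric, and $F$ is a face of $K$. The optimality conditions of \eqref{hbeta} say that $z=y-X\hbeta$ lies in $K$ and satisfies $z^\top X\hbeta=h(\hbeta)$. Hence $z=P_K(y)$, a well-known fact \cite{TT}. The following proposition is a pathwise form of the characterization by Oymak and Hassibi \cite{OH} of the worst-case error in proximal denoising.

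\begin{proposition}\label{prop:mono}
Fix $\eps$ and $\beta^*$, and let $e(t)$ be the prediction error of \eqref{hbeta} when the target is $t\beta^*$, $t\ge0$. Then $e$ is nondecreasing and $e(0)=\dist(\eps,K)$. If $F\neq\emptyset$, then $e(t)\to\dist(\eps,F)$ as $t\to\infty$.
\end{proposition}
\begin{proof}
We have $e(t)=\|z_t-\eps\|$, where $z_t=P_K(tX\beta^*+\eps)$ minimizes $\|z-\eps\|^2+2t\pi(z)$ over $K$. Here $\pi(z)=h(\beta^*)-z^\top X\beta^*$ is nonnegative on $K$ and vanishes exactly on $F$. Let $t<t'$. Adding the two inequalities that compare $z_t$ and $z_{t'}$ gives $\pi(z_{t'})\le\pi(z_t)$, and the inequality for $z_t$ then gives $e(t)\le e(t')$. Comparison with $P_F(\eps)$ gives $e(t)^2+2t\pi(z_t)\le\dist(\eps,F)^2$. So $z_t$ is bounded and its limit points lie in $F$, which proves the last claim.
\end{proof}

Together with \cite[Propositions 2.1 and 2.2]{B18}, this identifies $\nb=\dist(\eps,K)$ and, when $F\neq\emptyset$, $\lsb=\dist(0,F)$. For $z\in F$, let $K_z=\{x: z+x\in K,\ z-x\in K\}$. This is a symmetric convex subset of $K$.

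\begin{theorem}\label{thm:decomp}
Assume that $F\ne\emptyset$, that $\eps$ and $-\eps$ have the same law, and that $\E\|\eps\|^2<\infty$. Then
\begin{equation}\label{decomp}
\sup_{t\ge0}\E\,e(t)^2=\E\dist(\eps,F)^2=\E\min_{z\in F}\big\{\|z\|^2+\dist(\eps,K_z)^2\big\}.
\end{equation}
In particular, for every $z\in F$,
\begin{equation}\label{sandwich}
\dist(0,F)^2+\E\dist(\eps,K)^2\le\E\dist(\eps,F)^2\le\|z\|^2+\E\dist(\eps,K_z)^2 .
\end{equation}
\end{theorem}
\begin{proof}
The first equality follows by monotone convergence. Since $F$ is a face of $K$, the map $(z,x)\mapsto(z+x,z-x)$ is a bijection from $\{(z,x):z\in F,\ x\in K_z\}$ onto $F\times F$. By the parallelogram identity,
\[
\tfrac12\|z+x-\eps\|^2+\tfrac12\|z-x+\eps\|^2=\|z\|^2+\|x-\eps\|^2 .
\]
The minimum of the left side is $\frac12\dist(\eps,F)^2+\frac12\dist(-\eps,F)^2$. Taking expectations gives \eqref{decomp}. The lower bound in \eqref{sandwich} uses $K_z\subset K$.
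\end{proof}

\subsection{The case of the Lasso}
For the Lasso, $K=\{z:\|A^\top z\|_\infty\le\lambda\}$ and
\begin{equation}\label{Kz}
K_z=\{x:|a_j^\top x|\le\lambda-|a_j^\top z|\ \text{for all }j\}.
\end{equation}
For $s\in\{-1,1\}^T$, let $F_s=\{z\in K:a_j^\top z=\lambda s_j\ \text{for all }j\in T\}$. The next lemma is a duality statement. For $c_0=1$ it is essentially contained in \cite{B18,vdG}.

\begin{lemma}\label{lem:dual}
If $c_0\in[1,\infty]$ and $\phi(c_0,T)>0$, then
\[
\max_s\ \min\big\{\|z\|:z\in F_s,\ |a_j^\top z|\le\lambda/c_0\ \text{for all }j\notin T\big\}=\lambda\sqrt k/\phi(c_0,T).
\]
\end{lemma}
\begin{proof}
By the separation theorem, $\{A^\top z:\|z\|\le\varrho\}$ meets the box $\{\lambda s\}\times[-\lambda/c_0,\lambda/c_0]^{T^c}$ if and only if $-\varrho\|Au\|\le\lambda(s^\top u_T+\|u_{T^c}\|_1/c_0)$ for all $u$. This holds for all $s$ if and only if $\lambda(\|u_T\|_1-\|u_{T^c}\|_1/c_0)\le\varrho\|Au\|$ for all $u$, that is, $\varrho\ge\lambda\sqrt k/\phi(c_0,T)$.
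\end{proof}

Suppose that $\phi(1,T)>0$, so that every $F_s$ is nonempty. If $\beta^*$ is supported on $T$ and $s$ agrees with its nonzero signs, then $F\supset F_s$, with equality when the support is all of $T$. Under the noise assumptions of Theorem \ref{thm:decomp}, we conclude that
\begin{equation}\label{exact}
\cR(T)=\max_s\E\dist(\eps,F_s)^2\ \ge\ \lambda^2\kappa+N(\lambda),
\qquad \min_{\beta^*}\E\risk^2=N(\lambda).
\end{equation}

\section{Orthogonal designs maximize the noise barrier}\label{sec:sidak}

From here until Section \ref{sec:random}, $\eps\sim N(0,\sigma^2I_n)$. The Khatri--\v Sid\'ak inequality \cite{Kh,Si} states that $-\log\P(\eps\in K\cap S)\le-\log\P(\eps\in K)-\log\P(\eps\in S)$ for a symmetric convex set $K$ and a symmetric slab $S$. We show that the mean squared distance is subadditive in the same way.

\begin{theorem}\label{thm:sidak}
Let $K\subset\R^n$ be any nonempty closed convex set with $K=-K$. Let $S=\{x:|a^\top x|\le w\}$ with $\|a\|\le1$ and $w\ge0$. Then
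\[
\E\dist(\eps,K\cap S)^2\le\E\dist(\eps,K)^2+r_\sigma(w).
\]
\end{theorem}
\begin{proof}
We start from a deterministic inequality, of the kind used for sharp oracle inequalities in \cite{KLT}. Let $\eps'\in\R^n$, $x=P_K(\eps)$ and $x'=P_K(\eps')$. Since $(\eps'-x')^\top(x-x')\le0$,
\begin{equation}\label{pathwise}
\begin{aligned}
\|\eps-x'\|^2-\|\eps-x\|^2&=2(\eps-x')^\top(x-x')-\|x-x'\|^2\\
&\le2(\eps-\eps')^\top(x-x')-\|x-x'\|^2\le\|\eps-\eps'\|^2 .
\end{aligned}
\end{equation}

The function $f=a^\top P_K$ is odd and $1$-Lipschitz. Let $\eps_0$ be a point of $\{f=0\}$ nearest to $\eps$, and let $\Delta=\|\eps-\eps_0\|$. Move from $\eps_0$ towards $\eps$ by the distance $\min(w,\Delta)$, and call the result $\eps'$. Then $|f(\eps')|\le w$, so $x'\in K\cap S$, and $\|\eps-\eps'\|=(\Delta-w)_+$. By \eqref{pathwise},
\[
\dist(\eps,K\cap S)^2\le\dist(\eps,K)^2+(\Delta-w)_+^2 .
\]

It remains to show that $\Delta$ is stochastically dominated by $\sigma|Z|$. Since $f$ is odd, the sets $\{f\le0\}$ and $\{f\ge0\}$ both have probability at least $1/2$. By the intermediate value theorem, $\Delta$ is the larger of the distances from $\eps$ to these two sets. The Gaussian isoperimetric inequality \cite{Bo} states that $\P(\dist(\eps,B)>t)\le\P(\sigma Z>t)$ for all $t\geq 0$ whenever $\P(\eps\in B)\ge1/2$. Hence $\P(\Delta>t)\le\P(\sigma|Z|>t)$.
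\end{proof}

\begin{corollary}\label{cor:upper}
Assume that $\|a_j\|\le1$ for all $j$. Then for every $\lambda>0$,
\begin{equation}\label{Nupper}
N(\lambda)\le p\,r_\sigma(\lambda),
\end{equation}
with equality for orthonormal $a_1,\dots,a_p$. Moreover, \eqref{intro-upper} holds for every $c_0\in[1,\infty]$ such that $\phi(c_0,T)>0$.
\end{corollary}
\begin{proof}
For \eqref{Nupper}, start from $\R^n$ and add the $p$ slabs one at a time. For \eqref{intro-upper}, fix $s$ and take the point $z\in F_s$ given by Lemma \ref{lem:dual}. In \eqref{Kz}, the $k$ slabs indexed by $T$ have half-width $0$, and the others have half-width at least $(1-1/c_0)\lambda$. Apply Theorem \ref{thm:sidak} to each of them, and use \eqref{sandwich} and \eqref{exact}.
\end{proof}

For instance, let $k<p$, $\gamma>0$ and $\lambda=(1+\gamma)\sigma\sqrt{2\log(p/k)}$. Taking $c_0=1+1/\gamma$ and using \eqref{facts} gives
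\[
\cR(T)\le\frac{2(1+\gamma)^2\sigma^2k\log(p/k)}{\phi(1+1/\gamma,T)^2}+2\sigma^2k .
\]
The prediction error is a $1$-Lipschitz function of $\eps$, so this bound and those below also yield deviation bounds by Gaussian concentration.

\section{Compatibility with $c_0=1$ is necessary and sufficient}\label{sec:main}

We borrow a test vector from \cite{B18}. Let $g=A^\top\eps$ and $v_j=\sign(g_j)(|g_j|-\lambda)_+$. By the definition of the noise barrier,
\begin{equation}\label{test}
\|v\|^2=g^\top v-\lambda\|v\|_1\le\nb\,\|Av\|.
\end{equation}
If the columns of $A$ have unit norm, then $\E\|v\|^2=p\,r_\sigma(\lambda)$, and therefore
\begin{equation}\label{Nlower}
p\,r_\sigma(\lambda)\le\|A\|_{op}^2\,N(\lambda).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\lambda>0$. Assume that $\phi(1,T)>0$ and that $\|a_j\|\le1$ for all $j$.
\begin{enumerate}[label=(\roman*)]
\item If $r_1(\lambda/\sigma)^{1/2}\le\tau<1$ and the integer $d$ satisfies $d\tau^2\ge\kappa\Phi(d)$, then
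\[
\lambda^2\kappa+N(\lambda)\le\cR(T)\le\big(\lambda^2+4\sigma^2\Phi(d)\big)\kappa+N\big((1-\tau)\lambda\big).
\]
\item If $\|a_j\|=1$ for all $j$, then \eqref{intro-main} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
The lower bounds are \eqref{exact}. By scaling, assume $\sigma=1$.

(i) Fix $s$ and let $z=P_{F_s}(0)$, so that $\|z\|^2\le\lambda^2\kappa$ by Lemma \ref{lem:dual}. Put $t_j=|a_j^\top z|/\lambda\in[0,1]$. The sum of any $d$ or fewer of the $t_j^2$ is at most $\kappa\Phi(d)\le d\tau^2$. Hence $J=\{j:t_j>\tau\}$ has fewer than $d$ elements, and $\sum_{j\in J}t_j^2\le\kappa\Phi(d)$. By \eqref{Kz},
\[
K_z\supset(1-\tau)K\cap\bigcap_{j\in J}\{x:|a_j^\top x|\le(1-t_j)\lambda\}.
\]
For $j\in J$, convexity gives $r_1((1-t_j)\lambda)^{1/2}\le r_1(\lambda)^{1/2}+t_j\le2t_j$. Applying Theorem \ref{thm:sidak} once for each $j\in J$ yields $\E\dist(\eps,K_z)^2\le N((1-\tau)\lambda)+4\kappa\Phi(d)$. We conclude by \eqref{sandwich} and \eqref{exact}.

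(ii) Let $\Lambda=\|A\|_{op}$. Apply (i) with $\tau=r_1(\lambda)^{1/2}$ and a large $d$, for which $\Phi(d)=\Lambda^2$. Since $\lambda^2+4\Lambda^2\le(\lambda+4\Lambda)^2$, it suffices to prove that
\begin{equation}\label{shrink}
N((1-\tau)\lambda)^{1/2}\le(1+4\Lambda/\lambda)N(\lambda)^{1/2}.
\end{equation}
By \eqref{Nlower}, $\tau\sqrt p\le\Lambda N(\lambda)^{1/2}$. The function $N^{1/2}$ is convex, because $\nb$ is a nonnegative convex function of $\lambda$. If $\tau\le1/2$, then convexity, \eqref{Nupper} and \eqref{facts} give
\[
N((1-\tau)\lambda)^{1/2}\le N(\lambda)^{1/2}+2\tau N(\lambda/2)^{1/2}\le\big(1+2\Lambda e^{-\lambda^2/16}\big)N(\lambda)^{1/2},
\]
and $\lambda e^{-\lambda^2/16}\le2$. If $\tau>1/2$, then $\lambda<2$ by \eqref{facts}, and $N((1-\tau)\lambda)^{1/2}\le\sqrt p\le2\Lambda N(\lambda)^{1/2}$. In both cases \eqref{shrink} follows.
\end{proof}

If $\kappa<p$ and $(1-\tau)\lambda\ge\sigma\sqrt{2\log(p/\kappa)}$, then the last term in (i) is at most $\sigma^2\kappa$. In that case $\cR(T)\sim\lambda^2k/\phi(1,T)^2$ provided that $\Phi(d)=o(\lambda^2/\sigma^2)$, so the lower bound of \cite[Theorem 3.1]{B18} is attained with its constant. The next result shows that the term $\sigma^2\Phi(d)\kappa$ has the correct order.

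\begin{proposition}\label{prop:example}
Let $k,m\ge1$, $\lambda>0$ and $\eta>0$. There is a matrix $A$ with unit columns, $n=k(m+1)$ and $p=k(2m+1)$, and a set $T$ of size $k$, such that
\[
\phi(1,T)=1,\qquad\|A\|_{op}^2\le2m+1,\qquad\cR(T)\ge\lambda^2k+(1-\eta)\sigma^2k(m+1).
\]
\end{proposition}
\begin{proof}
Take an orthonormal basis of $\R^n$ made of vectors $f_i$ and $f_{il}$, for $i\le k$ and $l\le m$, and let $\alpha\in(0,\pi/2)$. The columns are the $f_i$, which form $T$, and the vectors $\cos(\alpha)f_i\pm\sin(\alpha)f_{il}$. They split into $k$ mutually orthogonal blocks of $2m+1$ unit vectors, which bounds $\|A\|_{op}$. In this basis,
\[
F_s=\{z:z_i=\lambda s_i,\ |z_{il}|\le\lambda\tan(\alpha/2)\ \text{for all }i,l\}.
\]
Thus $\phi(1,T)=1$ by Lemma \ref{lem:dual}, and \eqref{exact} gives $\cR(T)=k(\lambda^2+\sigma^2)+km\,r_\sigma(\lambda\tan(\alpha/2))$. Let $\alpha\to0$.
\end{proof}

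With $\lambda=\sigma\sqrt{2\log p}$, this design has $\lambda^2\kappa+N(\lambda)\le\sigma^2(2k\log p+1)$, yet $\cR(T)\ge(1-\eta)\sigma^2n$. So the large signal bias and the noise barrier cannot control the risk for all designs. For designs with $\Phi(d)\gg\lambda^2/\sigma^2$, we have no characterization more explicit than \eqref{decomp}.

\section{Phase transitions for the tuning parameter}\label{sec:phase}

Let $L=\log(p/\kappa)$, and assume that $L\to\infty$. For a constant $\xi>0$, define
\begin{equation}\label{crit}
\lambda_\xi=\sigma\Big\{2\log\Big(\frac p\kappa\,\frac4{\xi\sqrt{2\pi}}\Big)-5\log(2L)\Big\}^{1/2},
\qquad\text{so that}\qquad p\,r_\sigma(\lambda_\xi)\sim2\xi\sigma^2\kappa L .
\end{equation}
For $\kappa=k$, the critical parameter of \cite{B18} with constant $\xi$ is $\lambda_{\xi'}$ with $\xi'=2^{-5/2}\xi$. The factor $2^{-5/2}$ is dropped in the evaluation of $p\,r_\sigma(\lambda)$ there, so the lower bound of \cite[Theorem 4.4]{B18} should be read with $\xi'$ in place of $\xi$.

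\subsection{Fixed design matrix}

\begin{assumption}\label{ass:fixed}
The columns of $A$ have unit norm, $\limsup\max_{i\ne j}|a_i^\top a_j|<1$, and $d$ is a sequence of integers such that $\Phi(d)=O(1)$.
\end{assumption}

Under this assumption, the bound \eqref{Nupper} is asymptotically an equality. The following proposition is proved in Appendix \ref{app:nb}.

\begin{proposition}\label{prop:nb}
Let Assumption \ref{ass:fixed} hold. If $\lambda/\sigma\to\infty$, $p\,q(\lambda/\sigma)=o(d)$ and $(\lambda/\sigma)^4=O(d)$, then $N(\lambda)\sim p\,r_\sigma(\lambda)$.
\end{proposition}

If $\|A\|_{op}=O(1)$, then $d$ can be taken arbitrarily large, and all conditions on $d$ in this subsection are void.

\begin{theorem}\label{thm:fixed}
Let Assumption \ref{ass:fixed} hold with $d/(\kappa L^2)\to\infty$. If $\lambda/\sigma\to\infty$ and $p\,q(\lambda/\sigma)=o(d)$, then
\[
\cR(T)\sim\lambda^2\kappa+p\,r_\sigma(\lambda).
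\]
In particular, for $\lambda=\lambda_\xi$,
\[
\cR(T)\sim(1+\xi)\,2\sigma^2\kappa L,\qquad\min_{\beta^*}\E\risk^2\sim\xi\cdot2\sigma^2\kappa L .
\]
Moreover, $\inf_{\lambda>0}\cR(T)\sim2\sigma^2\kappa L$.
\end{theorem}
\begin{proof}
Let $\sigma=1$. Apply Theorem \ref{thm:main}(i) with $\tau^2=\max\{\kappa\Phi(d)/d,\ r_1(\lambda)\}\to0$. Together with \eqref{Nupper}, this gives
\[
\lambda^2\kappa+N(\lambda)\le\cR(T)\le(1+o(1))\lambda^2\kappa+p\,r_1((1-\tau)\lambda).
\]
By passing to subsequences, it suffices to treat two cases. If $\lambda^2>4L$, then eventually $p\,r_1((1-\tau)\lambda)\le\kappa$, and both bounds are equivalent to $\lambda^2\kappa$. If $\lambda^2\le4L$, then $\tau\lambda^2\to0$, so $r_1((1-\tau)\lambda)\sim r_1(\lambda)$. In this case also $\lambda^4=o(d)$, and Proposition \ref{prop:nb} applies.

For $\lambda=\lambda_\xi$ we have $p\,q(\lambda)\sim2\xi\kappa L^2=o(d)$, so the second display follows from \eqref{crit} and \eqref{exact}. For the last claim, $\cR(T)\ge N(\lambda_1)$ if $\lambda\le\lambda_1$, and $\cR(T)\ge\lambda_1^2\kappa$ otherwise. Both bounds are equivalent to $2\kappa L$. The matching upper bound follows by letting $\xi\to0$.
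\end{proof}

Since $N$ is nonincreasing, the risk is much larger than $\sigma^2\kappa L$ for every $\beta^*$ as soon as $(\lambda^2-\lambda_1^2)/\sigma^2\to-\infty$. For deterministic designs, the transition therefore takes place in a window of width $O(\sigma^2)$ for $\lambda^2$. This closes the gap pointed out after Theorem 4.2 in \cite{B18}.

\subsection{Random design}\label{sec:random}

\begin{assumption}\label{ass:gauss}
The vector $\eps$ is deterministic with $\|\eps\|^2=n\sigma^2$. The rows of $X$ are independent $N(0,\Sigma)$, where $\Sigma$ is invertible, $\Sigma_{jj}=1$, $\|\Sigma\|_{op}=O(1)$ and $\limsup\max_{i\neq j}|\Sigma_{ij}|<1$.
\end{assumption}

In this subsection, $\kappa$ is defined by \eqref{phi} with $\Sigma^{1/2}$ in place of $X/\sqrt n$. Let
\begin{equation}\label{V}
V(\lambda)=\min_{0\le b\le\sigma}\big\{n(\sigma-b)^2+p\,r_b(\lambda)\big\}.
\end{equation}

\begin{theorem}\label{thm:gauss}
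Let Assumption \ref{ass:gauss} hold, and suppose that $L\to\infty$, $\kappa L/n\to0$ and $\lambda/\sigma\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $V(\lambda)/\sigma^2\to\infty$, then $\nb^2=(1+o_\P(1))V(\lambda)$.
\item Every sequence of targets $\beta^*$ supported on $T$ satisfies
\[
\risk^2\le(1+o_\P(1))\big(\lambda^2\kappa+V(\lambda)\big),
\]
and equality holds for some such sequence.
\item If $V(\lambda)=o(n\sigma^2)$, then the upper bound in (ii) also holds for $n\|\Sigma^{1/2}(\hbeta-\beta^*)\|^2$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:gauss}. It also gives two one-sided variants, which contain the two halves of \cite[Theorem 4.4]{B18} with the constant corrected as above.
\begin{itemize}
\item If we only assume $\Sigma_{jj}\le1$ and $\Sigma\succeq C_{\min}^2I_p$, the upper bounds in (ii) and (iii) hold with $\kappa$ redefined as $k/C_{\min}^2$.
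\item Without the condition on $\max_{i\ne j}|\Sigma_{ij}|$, the lower bound in (i) holds with $V(\lambda)/\|\Sigma\|_{op}$ in place of $V(\lambda)$.
\end{itemize}
We do not treat samples of size $n=O(\kappa L)$, and we do not claim a lower bound matching (iii).

\subsection{The critical tuning parameter for smaller samples}

\begin{corollary}\label{cor:crit}
Suppose that $L\to\infty$, $\kappa L/n\to0$ and $n/(\kappa L^3)\to\nu\in[0,\infty]$. Then
\[
\frac{V(\lambda_\xi)}{2\sigma^2\kappa L}\to\inf_{x\ge0}\Big\{\frac{\nu x^2}8+\xi e^{-x}\Big\},
\]
with the convention $\infty\cdot0=0$. If $\nu=0$, then $V(\lambda)\sim2\xi\sigma^2\kappa L$ for $\lambda=\big(1-\sqrt{2\xi\kappa L/n}\big)\lambda_1$.
\end{corollary}
\begin{proof}
Let $\sigma=1$ and $b=1-x/(2L)$. After division by $2\kappa L$, the first term in \eqref{V} equals $nx^2/(8\kappa L^3)$. The second is nonincreasing in $x$ and converges to $\xi e^{-x}$, uniformly on compact sets. If $\nu>0$, the minimizers in $x$ stay bounded and the claim follows. If $\nu=0$, take an arbitrarily large fixed $x$.

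For the second claim, put $\delta=\sqrt{2\xi\kappa L/n}$, so that $\delta\to0$ and $\delta L\to\infty$. For $b=1-x\delta$ with $x\geq 0$ fixed, the first term in \eqref{V} is $2\xi\kappa Lx^2$, and $\lambda/b=\lambda_1\{1+(x-1+o(1))\delta\}$. By \eqref{facts} and \eqref{crit}, $p\,r_b(\lambda)/(\kappa L)$ tends to $0$ if $x>1$ and to $\infty$ if $x<1$. Since $r_b$ is monotone in $b$, the minimum is equivalent to $2\xi\kappa L$.
\end{proof}

The limit in Corollary \ref{cor:crit} equals $\xi$ only when $\nu=\infty$, and it vanishes when $\nu=0$. Thus the condition $n\gg k\log^3(p/k)$ of \cite{B18} is superfluous for the upper bound there, and it cannot be relaxed for the lower bound. When $\nu=0$, the critical value of $\lambda^2$ lies below $\lambda_1^2$ by an amount of order $\sigma^2\sqrt{\kappa L^3/n}$. This shift dominates the $5\log\log$ correction once $n\ll\kappa L^3/\log^2L$.

\section{Extension to the group Lasso}\label{sec:group}

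Let $G_1,\dots,G_M$ be a partition of the covariates into groups of sizes $m_1,\dots,m_M$, and let $h(\beta)=\sqrt n\sum_l\lambda_l\|\beta_{G_l}\|$ with $\lambda_l>0$. Write $\chi_m$ for the norm of a standard normal vector in $\R^m$.

\begin{theorem}
Let $X$ be deterministic with $\|A_{G_l}\|_{op}\le1$ for all $l$, and let $\eps\sim N(0,\sigma^2I_n)$. Then for every $z\in F$,
\[
\E\risk^2\le\|z\|^2+\sum_{l=1}^M\E\big(\sigma\chi_{m_l}-\lambda_l+\|A_{G_l}^\top z\|\big)_+^2 .
\]
In particular, $\E[\nb^2]\le\sum_l\E(\sigma\chi_{m_l}-\lambda_l)_+^2$.
\end{theorem}
\begin{proof}
We use Gromov's waist theorem in the form given for odd maps by Akopyan and Karasev \cite[Theorem 4.2]{AK}. Applied to the Gaussian measure, it says that if $f:\R^n\to\R^m$ is odd and continuous, then $\dist(\eps,f^{-1}(0))$ is stochastically dominated by $\sigma\chi_m$. (For $m\ge n$ this is trivial.) Repeat the proof of Theorem \ref{thm:sidak} with $f=A_{G_l}^\top P_K$. It shows that intersecting any closed symmetric convex set $K$ with $\{x:\|A_{G_l}^\top x\|\le w\}$ increases the mean squared distance by at most $\E(\sigma\chi_{m_l}-w)_+^2$. Now $K_z$ contains the intersection over $l$ of these cylinders with $w=\lambda_l-\|A_{G_l}^\top z\|$, so \eqref{sandwich} applies. For the last claim take $\beta^*=0$ and $z=0$.
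\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:nb}}\label{app:nb}

Let $\sigma=1$, $\rho_{ij}=a_i^\top a_j$, $\mu=\max_{i\ne j}|\rho_{ij}|$ and $\Phi=\Phi(d)$. By \eqref{test} and the Cauchy--Schwarz inequality, $N(\lambda)\ge(p\,r_1(\lambda))^2/\E\|Av\|^2$. In view of \eqref{Nupper}, it suffices to show that
\begin{equation}\label{goal}
\sum_{i\ne j}\rho_{ij}\E[v_iv_j]\le o\big(p\,r_1(\lambda)\big).
\end{equation}

\emph{Step 1: bivariate bounds.} Let $Z,Z'$ be jointly normal and standard, with correlation $\rho$. Let $f$ be odd and square integrable, with coefficients $c_l$ in the orthonormal Hermite basis. Then $\rho\,\E[f(Z)f(Z')]=\sum_{l\text{ odd}}c_l^2\rho^{l+1}$, and all terms are nonnegative. Hence
\begin{equation}\label{hermite}
c_1^2\rho^2\le\rho\,\E[f(Z)f(Z')]\le\rho^2\sum_{l\text{ odd}}l\,c_l^2\rho^{l-1}=\rho^2\,\E[f'(Z)f'(Z')],
\end{equation}
where for the upper bound $f$ is assumed Lipschitz. Next, write $Z'=\rho Z+\sqrt{1-\rho^2}Z''$ with $Z''$ independent of $Z$. The event $|Z'|\ge|Z|>x$ forces $|Z''|\ge(1-|\rho|)x$. By exchangeability,
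\begin{equation}\label{joint}
P_\rho(x):=\P(|Z|>x,\ |Z'|>x)\le2q(x)\,q((1-|\rho|)x).
\end{equation}

\emph{Step 2: splitting the pairs.} Call $(i,j)$ close if $|\rho_{ij}|>\sqrt{\Phi/d}$. For each $i$, any $d$ or fewer of the $\rho_{ij}^2$ sum to at most $\Phi$. So fewer than $d$ indices $j$ are close to $i$, and their $\rho_{ij}^2$ sum to at most $\Phi$. Since $\lambda^2\sqrt{\Phi/d}=O(1)$, inequality \eqref{joint} gives a constant $C_0$ such that $P_{\rho_{ij}}(x)\le C_0q(x)^2$ for all other pairs and all $x\in[1,\lambda]$. Apply \eqref{hermite} to the soft-thresholding function. The left side of \eqref{goal} is then at most
\begin{equation}\label{split}
2p\,\Phi\,q(\lambda)\,q((1-\mu)\lambda)+C_0\,q(\lambda)^2\sum_{i,j}\rho_{ij}^2 .
\end{equation}
The first term is $o(p\,r_1(\lambda))$, because $r_1(\lambda)\sim2q(\lambda)/\lambda^2$ and $\limsup\mu<1$.

\emph{Step 3: the sum of squared correlations.} Fix $M>0$ and let $\theta=\lambda-M/\lambda$, so that $q(\theta)\sim e^Mq(\lambda)$ and $p\,q(\theta)=o(d)$. Let $x_j=\sign(g_j)\mathbf 1\{|g_j|>\theta\}$ and $m=\|x\|^2$. For this function of $g_j$ we have $c_1=2\varphi(\theta)\ge\theta q(\theta)$, so \eqref{hermite} gives
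\[
\theta^2q(\theta)^2\sum_{i,j}\rho_{ij}^2\le\E\|Ax\|^2 .
\]
Splitting the support of $x$ into blocks of size at most $d$ gives $\|Ax\|^2\le\Phi\lceil m/d\rceil m\le\Phi(m+m^2/d)$. By Step 2, $\E m^2\le d\,p\,q(\theta)+C_0(p\,q(\theta))^2$. Hence $\E\|Ax\|^2\le(2+o(1))\Phi\,p\,q(\theta)$. The second term in \eqref{split} is therefore at most $(1+o(1))C_0\Phi e^{-M}p\,r_1(\lambda)$. Since $M$ is arbitrary, \eqref{goal} follows.\qed

\section{Proof of Theorem \ref{thm:gauss}}\label{app:gauss}

Write $X=G\Sigma^{1/2}$, where $G$ has independent standard normal entries. Let $g\sim N(0,I_p)$ and $g'\sim N(0,I_n)$ be independent. We use Gordon's comparison inequality in the following form \cite[Theorem 3]{TOH}. For compact sets $S_1\subset\R^n$, $S_2\subset\R^p$ and a continuous function $\psi$, let
\[
\mathsf P=\min_{z\in S_1}\max_{u\in S_2}\{z^\top Gu+\psi(z,u)\},\qquad
\mathsf A=\min_{z\in S_1}\max_{u\in S_2}\{\|z\|g^\top u-\|u\|g'^\top z+\psi(z,u)\}.
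\]
Then $\P(\mathsf P<c)\le2\P(\mathsf A\le c)$ for every $c$. If the sets are convex and $\psi$ is convex-concave, then also $\P(\mathsf P>c)\le2\P(\mathsf A\ge c)$. The use of this comparison for Lasso-type problems is by now standard; see \cite{TOH,CMW}.

\emph{Step 1: the population problem.} Let $C\subset\R^p$ be one of the compact sets $K$ or $F_s$ of Section \ref{sec:dist}, formed with $A=\Sigma^{1/2}$. The corresponding set for the design $X$ is $\tilde C=\{z:G^\top z/\sqrt n\in C\}$. Put $B=0$ if $C=K$, and $B=\lambda\sqrt\kappa$ if $C=F_s$. Let $W^2=B^2+V(\lambda)$, and note that $\sigma=o(W)$ in all parts of the theorem.

Let $D(b)^2=\E\dist(bg,C)^2$. The Gaussian Poincar\'e inequality gives $\dist(bg,C)=D(b)+O_\P(b)$. By Theorem \ref{thm:main}(ii) and \eqref{Nupper}, uniformly over $b=o(\lambda)$,
\begin{equation}\label{D}
D(b)^2\le(1+o(1))\big(B^2+p\,r_b(\lambda)\big).
\end{equation}
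By \eqref{sandwich} and Proposition \ref{prop:nb}, the reverse inequality holds if $C=K$, and also if $C=F_{s^*}$, where $s^*$ attains the maximum in Lemma \ref{lem:dual} with $c_0=1$.

We shall prove that $\dist(\eps,\tilde C)\le(1+o_\P(1))W$, with equality for $K$ and $F_{s^*}$. By Proposition \ref{prop:mono}, this implies (i) and (ii). For the equality in (ii), take a large enough deterministic multiple of $s^*$ as the target.

\emph{Step 2: comparison.} Let $H$ be the support function of $C$. For $\varrho>0$, the quantity
\[
\min_{\|z-\eps\|\le\varrho}\ \max_{\|u\|\le1}\{z^\top Gu/\sqrt n-H(u)\}=\min_{\|z-\eps\|\le\varrho}\dist(G^\top z/\sqrt n,C)
\]
is nonnegative, and it vanishes if and only if $\dist(\eps,\tilde C)\le\varrho$. Write $b=\|z\|/\sqrt n$. The auxiliary value is also nonnegative. It vanishes if and only if some $z$ in the ball satisfies $bg^\top u-H(u)\le g'^\top z/\sqrt n$ for all unit vectors $u$. Letting $c\downarrow0$ in the two comparison inequalities gives
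\begin{align}
\P(\dist(\eps,\tilde C)>\varrho)&\le2\,\P\big(\text{no $z$ in the ball has }\dist(bg,C)\le g'^\top z/\sqrt n\big),\label{cmp1}\\
\P(\dist(\eps,\tilde C)\le\varrho)&\le2\,\P\big(\text{some $z$ in the ball has }\dist(bg,C)\le(g'^\top z)_+/\sqrt n\big).\label{cmp2}
\end{align}
Decompose $z=t\eps/\sigma+z_\perp$ with $z_\perp\perp\eps$ and $m=\|z_\perp\|$. Then
\begin{equation}\label{coords}
b^2=t^2+m^2/n,\qquad\|z-\eps\|^2=n(\sigma-t)^2+m^2,\qquad g'^\top z/\sqrt n\le m+O_\P(1)\,b,
\end{equation}
where the $O_\P(1)$ term does not depend on $z$. If $z_\perp$ points along the component $g'_\perp$ of $g'$ orthogonal to $\eps$, then $g'^\top z/\sqrt n=m+O_\P(b)$.

\emph{Step 3: upper bound.} Let $b_*$ be the minimizer in \eqref{V}. Since $\partial_br_b(\lambda)=2bq(\lambda/b)$, it lies in $(0,\sigma)$ and satisfies $n(\sigma-b_*)=p\,b_*q(\lambda/b_*)$. By \eqref{facts},
\[
p\,r_{b_*}(\lambda)\le2p\,b_*^4\,q(\lambda/b_*)/\lambda^2\le2nb_*^2\sigma^2/\lambda^2=o(nb_*^2).
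\]
Put $\bar b=b_*$ if $C=K$, and $\bar b=\max(b_*,\lambda/\sqrt{2L})$ otherwise. Then $\bar b=o(\lambda)$ and $\bar b=o(W)$. Also $B^2\le2\kappa L\bar b^2=o(n\bar b^2)$. By \eqref{facts}, $p\,r_{\bar b}(\lambda)\le p\,r_{b_*}(\lambda)+B^2/(2L)$. So \eqref{D} provides a number $\bar D$ with
\[
\max_{b\le\bar b}D(b)\le\bar D,\qquad\bar D^2\sim B^2+p\,r_{b_*}(\lambda),\qquad\bar D=o(\sqrt n\,\bar b).
\]
Given a deterministic $m=o(\sqrt n\,\bar b)$, let $t=\min\{\sigma,(\bar b^2-m^2/n)^{1/2}\}$ and $z=t\eps/\sigma+mg'_\perp/\|g'_\perp\|$. The number $b$ is then deterministic and at most $\bar b$. Moreover $(\bar b^2-m^2/n)^{1/2}\ge b_*-m^2/(n\bar b)$. Therefore
\begin{equation}\label{witness}
g'^\top z/\sqrt n-\dist(bg,C)\ge m-\bar D-O_\P(\bar b),\qquad 0\le\sqrt n(\sigma-t)\le\sqrt n(\sigma-b_*)+o(m).
\end{equation}
Take $m=\bar D+M\bar b$, where $M\to\infty$ so slowly that $M=o(\sqrt n)$ and $M\bar b=o(W)$. The first quantity in \eqref{witness} is then nonnegative with probability tending to one, and $\|z-\eps\|\le(1+o(1))W$ by \eqref{coords}. The upper bound follows from \eqref{cmp1}.

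\emph{Step 4: lower bound.} Let $C=K$ or $C=F_{s^*}$. We first note a monotonicity property. Let $x_0=P_C(0)$, and let $Z_0=g^\top x_0/\|x_0\|$, with $Z_0=0$ if $x_0=0$. Since $C\subset\{x:x^\top x_0\ge\|x_0\|^2\}$, the convex function $b\mapsto\dist(bg,C)+b|Z_0|$ attains its minimum over $[0,\infty)$ at $0$. It is therefore nondecreasing.

Fix $\eta\in(0,1/2)$. Suppose that $\|z-\eps\|\le W$ and that $z$ satisfies the inequality in \eqref{cmp2}. Then $|b-\sigma|\le W/\sqrt n$, so $b=o(W)$. Among the finitely many points $b_i=(\sigma-i\eta W/\sqrt n)_+$, $0\le i\le\lceil1/\eta\rceil$, choose the largest with $b_i\le b$. Since $t\le b$, we have
\[
\sqrt n|\sigma-t|\ge\sqrt n(\sigma-b_i)-\eta W.
\]
By \eqref{coords}, the monotonicity property and concentration at the points $b_i$,
\[
m\ge\dist(bg,C)-o_\P(W)\ge\dist(b_ig,C)-o_\P(W)\ge D(b_i)-o_\P(W),
\]
with error terms that do not depend on $z$. The reverse of \eqref{D} and the definition \eqref{V} now give
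\[
\|z-\eps\|\ge\{n(\sigma-b_i)^2+D(b_i)^2\}^{1/2}-\eta W-o_\P(W)\ge(1-\eta-o_\P(1))W .
\]
By \eqref{cmp2} with $\varrho=(1-2\eta)W$, the lower bound follows.

\emph{Step 5: proof of (iii).} Let $C=F_s$, where $s$ agrees with the nonzero signs of $\beta^*$, and let $\hat w=\sqrt n\,\Sigma^{1/2}(\hbeta-\beta^*)$. Then $h(\hbeta)-h(\beta^*)\ge H(\hat w)$. The optimality conditions give $\risk^2\le\eps^\top X(\hbeta-\beta^*)+h(\beta^*)-h(\hbeta)$. Hence $\Psi(\hat w)\le0$, where
\[
\Psi(w)=\frac{\|Gw\|^2}n-\frac{\eps^\top Gw}{\sqrt n}+H(w)=\max_z\Big\{-\frac{z^\top Gw}{\sqrt n}-\frac{\|z-\eps\|^2}4+H(w)\Big\}.
\]
The function $\Psi$ is convex and $\Psi(0)=0$. So it suffices to show that, for fixed $\eta>0$ and with probability tending to one, $\Psi>0$ on the sphere of radius $\varrho=(1+\eta)W$.

Restrict the maximum to $\|z-\eps\|\le3\varrho$, and apply the first comparison inequality with $w$ as the minimizing variable. Since $V(\lambda)=o(n\sigma^2)$, we have $b_*\sim\sigma$ and $W=o(\sqrt n\,\bar b)$. We may therefore use the vector $z$ of \eqref{witness} with $m=2\varrho$, which eventually lies in the ball. The auxiliary value is at least
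\begin{align*}
\varrho\big\{g'^\top z/\sqrt n-\dist(bg,C)\big\}-\tfrac14\|z-\eps\|^2
&\ge\varrho^2-\varrho\bar D-\tfrac14n(\sigma-t)^2-o_\P(\varrho^2)\\
&\ge\tfrac12(\varrho^2-W^2)-o_\P(\varrho^2).
\end{align*}
The last step uses $2\varrho\bar D\le\varrho^2+\bar D^2$ and $\bar D^2+n(\sigma-t)^2\le(1+o(1))W^2$. This proves (iii).

\emph{The one-sided variants.} The matrix $\Sigma$ entered only through \eqref{D} and its reverse. If $\Sigma_{jj}\le1$ and $\Sigma\succeq C_{\min}^2I_p$, then $\phi(\infty,T)\ge C_{\min}$, and Corollary \ref{cor:upper} with $c_0=\infty$ gives \eqref{D} with $\kappa=k/C_{\min}^2$. Without the condition on $\max_{i\ne j}|\Sigma_{ij}|$, inequality \eqref{Nlower} still gives $D(b)^2\ge p\,r_b(\lambda)/\|\Sigma\|_{op}$ for $C=K$, and Step 4 goes through with this bound.\qed

\end{document}
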